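# Continuous replica symmetry breaking and the tricritical point of the Ising frustrated lattice gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove several properties of the exact mean field solution of the Ising frustrated lattice gas. At any temperature, a glassy state of density at least $1/3$ breaks replica symmetry continuously and has susceptibility exactly $1/J$. This covers every glassy state with $\mu\ge0$ or $T\ge J/3$. The transition is continuous down to $T=(5-\sqrt{17})J/4$ and first order below. On the first order line near the tricritical point, the glass has full replica symmetry breaking, so the one-step solution is not exact there.

## I. Introduction

Mean field spin glasses freeze in two main ways [1]. The Sherrington-Kirkpatrick (SK) model develops a continuum of overlaps, while the models used for structural glasses jump to a phase with one step of replica symmetry breaking (1RSB). A discontinuous transition therefore raises the question of which glass lies behind it.

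The frustrated lattice gas is such a case. Its infinite range Hamiltonian in zero field is
$$
{\cal H}=-\sum_{i<j}J_{ij}S_iS_jn_in_j+\frac JN\sum_{i<j}n_in_j-\mu\sum_in_i ,\tag{1}
$$
with $S_i=\pm1$, $n_i=0,1$ and independent centred gaussian couplings of variance $J^2/N$. It tends to the SK model as $\mu\to\infty$. Without the repulsion it is the Ghatak-Sherrington model [2].

Arenzon, Nicodemi and Sellitto [3] studied (1) in the replica symmetric and 1RSB approximations. They found a transition that becomes discontinuous below $\mu\simeq-0.56J$, and asked whether 1RSB is exact there. In [4] they located the tricritical point by a local expansion. They also conjectured a 1RSB region, bounded by a line running from that point to $T=0$, probably near $\mu\simeq0.6J$. Crisanti and Leuzzi [5] then solved the Parisi equations numerically and found full breaking throughout the glass phase.

On the rigorous side, Panchenko [6] proved the Parisi formula for such spins and gave a criterion for the paramagnet. Full breaking in the SK model was proved by Zhou [7] near the critical point and by Lopatto [8] at all lower temperatures. Lopatto's proof uses the concavity of the local magnetization in a positive field. For the lattice gas this fails once an empty site is sufficiently favoured.

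In the following we first prove that the predicted continuous line and tricritical point are exact (Theorem 1). Our main result is that no finite number of breaking steps is exact at densities $d\ge1/3$, at any temperature (Theorem 2). It rests on a new gaussian inequality that needs no concavity. Finally, we obtain full breaking along the continuous line and on the adjacent part of the first order line (Theorem 3). The remaining states with $d<1/3$ are not covered.

## II. Mean Field Results

We set $J=1$ and $\beta=1/T$, and write ${\cal D}z$ for the standard gaussian measure. Overlaps $q$ are measured by $t=\beta^2q$. The order parameter is a probability measure $\zeta$ in $t$, with $\alpha(t)=\zeta([0,t])$. The Parisi equation is
$$
\partial_tu+\tfrac12\left(u_{xx}+\alpha u_x^2\right)=0 .\tag{2}
$$
Keep only the first term of (1), and restrict the partition function to densities close to $d$. By Theorem 1 of [6], its mean logarithm per site tends to
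$$
\ln2+\inf_{\lambda,\zeta}\Big[u(0,0)-\lambda d-\frac{T^2}2\int_0^{\beta^2d}t\,\alpha\,dt\Big],\tag{3}
$$
where $\zeta$ lives on $[0,\beta^2d]$ and $u(\beta^2d,x)=\ln(1+e^\lambda\cosh x)$. The other terms of (1) are a continuous function of the density. As in Theorem 2 of [6], the full free energy follows by maximizing over $d$.

It is convenient to remove $d$ from the boundary condition, in the spirit of [9]. Fix $L>\beta^2$, let $\zeta$ live on $[0,L]$, and take $u(L,x)=\ln(1+e^{l-L/2}\cosh x)$. Where $\alpha=1$, one has $u=\ln(1+e^{l-t/2}\cosh x)$. Define
$$
\Psi(l,\zeta)=u(0,0)+\frac{T^2}2\int_0^Lt(1-\alpha)\,dt,\qquad F(l)=\min_\zeta\Psi(l,\zeta).
$$

We use the following standard facts [10–12]. Their proofs apply to (2) because the final datum is smooth and convex, with bounded derivatives.

* The function $u$ is even and smooth in $x$, with $|u_x|\le1$ and $0<u_{xx}\le1$. Its $x$-derivatives are bounded and continuous in $(t,x,l,\zeta)$.
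* Let $W$ be a Brownian motion. Then $u(0,0)$ is the maximum over adapted $v$ of $E[u(L,W_L+\int\alpha v\,dt)-\frac12\int\alpha v^2dt]$. It is attained at $v=u_x(t,X_t)$, where $dX=\alpha u_xdt+dW$ and $X_0=0$.
* The first four $x$-derivatives $M,C,D,A$ of $u$ along $X$ obey
$$
dM=C\,dW,\quad dC=-\alpha C^2dt+D\,dW,\quad dD=-3\alpha CD\,dt+A\,dW .
$$
* For every $t$, $\partial_l\Psi=E\,\partial_lu(t,X_t)$. The variation in $\zeta$ is $\delta\Psi=\int G\,d(\delta\zeta)$, where
$$
G(t)=\frac12\int_0^t\big[T^2r-\Gamma(r)\big]dr,\qquad\Gamma(t)=EM_t^2 .
$$

Itô's formula gives
$$
\Gamma'=EC^2,\qquad\Gamma''=E[D^2-2\alpha C^3],\qquad\Gamma'''=E[A^2-12\alpha CD^2+6\alpha^2C^4].\tag{4}
$$
The second identity holds almost everywhere, and the third wherever $\alpha$ is constant.

The control representation shows that $\Psi$ is jointly convex, and strictness follows as in [10]. The datum is strictly convex in $(l,x)$. So on a segment where $\Psi$ is affine, $l$ is constant and $\int\delta\alpha\,M\,dt=0$ almost surely, with $M$ taken at the midpoint. Since $dM=C\,dW$ with $C>0$, this forces $\delta\alpha=0$.

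Hence the minimizer $\zeta$ is unique and continuous in the parameters, and $F$ is strictly convex and $C^1$. The density $d=F'(l)$ ranges over $(0,1)$. A measure is the minimizer exactly when it is supported on the minima of its own $G$. In particular,
$$
\Gamma(t)=T^2t,\qquad\Gamma'(t)\le T^2\qquad(t\in{\rm supp}\,\zeta).\tag{5}
$$
At $t=L$ we have $C+M^2=\partial_lu$, so $\Gamma\le d$. Thus $G$ increases beyond $\beta^2d$, and the support lies in $[0,\beta^2d]$. Comparing with (3), with $\lambda=l-\beta^2d/2$, the free energy is $-\beta f=\ln2+\max_d\Phi(d)$, where
$$
\Phi(d)=\beta\mu d+\Big(\frac{\beta^2}4-\frac\beta2\Big)d^2+\min_l\,[F(l)-ld].\tag{6}
$$

An *equilibrium state* is a maximizer $d$ together with its measure $\zeta$. It is *paramagnetic* if $\zeta=\delta_0$ and *glassy* otherwise. The function $\Phi$ is $C^1$ on $(0,1)$ with infinite slopes at the ends, so equilibrium states satisfy $\lambda=\beta(\mu-d)$.

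The susceptibility is $\chi=\beta(d-\bar q)$, where $\bar q$ is the mean overlap under $\zeta$. Integrating $dEC=-\alpha\,d\Gamma$ by parts and using (5) gives
$$
\chi=\beta\,u_{xx}(0,0).\tag{7}
$$

### A. Replica Symmetry

Let $T_{tc}=(5-\sqrt{17})/4$.

**Theorem 1.** *For $T\ge1$ all equilibrium states are paramagnetic. For $T<1$ there is a $\mu_c(T)$ such that they are all paramagnetic for $\mu<\mu_c$ and all glassy for $\mu>\mu_c$.*

*(a) If $T\ge T_{tc}$, then*
$$
\mu_c=T-\tfrac12+T\ln\frac T{1-T},\tag{8}
$$
*and the only equilibrium state at $\mu_c$ is the paramagnet with $d=T$.*

*(b) If $T<T_{tc}$, a paramagnetic and a glassy state of different densities coexist at $\mu_c$.*

We begin at fixed density. For $\zeta=\delta_0$, the variable $X_t/\sqrt t$ has law $h_t(z){\cal D}z$, with $h_t=1-d+de^{-t/2}\cosh(\sqrt tz)$. Then
$$
G(t)=\tfrac14T^2t^2-K_d(t),\qquad K_d(t)=\int{\cal D}z\,h_t\ln h_t .
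$$
So the paramagnet is the minimizer exactly when $G\ge0$ on $[0,\beta^2d]$, which is the criterion of [6].

Since $K_d$ is convex in $d$ and $K_0=0$, the ratio $K_d/d$ is nondecreasing. The paramagnetic densities are therefore those up to some $d_P$. By (5) at $t=0$, $d_P\le T$.

We claim that
$$
K_d(t)<d^2t^2/4\qquad(d\ge1/5,\ \ 0<t\le1/d).\tag{9}
$$
A related threshold for sparse spiked matrices was obtained in [13] with numerical optimization.

Put $\rho=dt\le1$. Then $K_d$ is $\frac12[\rho-\ln(1+\rho)]$ plus the relative entropy with respect to the gaussian of variance $1+\rho$. That entropy is at most the chi-square divergence. By Mehler's formula, this divergence is
$$
\sum_{k=4,6,\dots}r^k\big[(1-d)e_k(0)+d\,e_k(d^{-1/2})\big]^2,\qquad r=\frac\rho{1+\rho}\le\frac12,
$$
where $e_k$ are the orthonormal Hermite polynomials.

For $k=4$ the square is $(1/d-3)^2/24\le1/6$. For larger $k$, the bound $|e_k(x)|\le e^{x^2/4}$ [14] shows that the bracket is at most $1-d+de^{1/(4d)}\le3/2$ in modulus. The sum is thus at most
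$$
\frac{11}{12}r^4<\frac{\rho^3}{6(1+\rho)}\le\frac{\rho^2}4-\frac{\rho-\ln(1+\rho)}2 ,
$$
where we used $\rho/(1+\rho)^3\le4/27$. This proves (9).

It follows that $d_P=\min(T,1)$ for $T\ge1/5$. For $T<1/5$, take $d=5T^2$. Then $K_d\le5dK_{1/5}\le T^2t^2/4$ for $t\le5=\beta^2d$, so $d_P\ge5T^2$.

We now maximize over $d$. The maximizers of (6) are nondecreasing in $\mu$, have a closed graph, and run from $0$ to $1$. We define $\mu_c$ as the value at which they pass $d_P$.

Let $\Phi_0$ be (6) with the minimum replaced by $-d\ln d-(1-d)\ln(1-d)$. Then $\Phi\le\Phi_0$, with equality for $d\le d_P$, and
$$
T^2\Phi_0''(d)=\frac12-T-\frac{T^2}{d(1-d)} .\tag{10}
$$

Suppose $T<T_{tc}$. Then (10) is positive at $d_P$: it increases on $(0,1/2)$ and is positive at $\min(T,5T^2)$. So $\Phi$ is strictly convex just to the left of $d_P$. As $\Phi$ is $C^1$, the point $d_P$ is never a maximizer, and (b) follows.

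Suppose next that $T_{tc}\le T<1$, and take $\mu$ from (8), so that $\Phi_0'(T)=0$. It suffices to show that $d=T$ is the only maximizer. For $T\ge1/4$, $\Phi_0$ is strictly concave and we are done. For $T<1/4$, (10) is negative when $d<T$, so only $d=T(1+\delta)$ with $\delta>0$ remains.

Use the trial values $e^l=d/(1-d)$ and $\zeta=\delta_t$ in (6). For any $\theta>0$, Jensen's inequality gives
$$
\Phi-\Phi_0\le\frac{T^2t^2}4+\int{\cal D}z\ln h_t\le\frac{T^2t^2}4+\frac\theta2+\ln\int{\cal D}z\,h_te^{-\theta z^2/2}.
$$
The last integral equals $(1-d+de^{-v})/\sqrt{1+\theta}$, with $v=t\theta/[2(1+\theta)]$. We use three bounds:
$$
\ln(1-d+de^{-v})\le-dv+\frac{v^2}8,\qquad\theta-\ln(1+\theta)\le\frac{\theta^2}2-\frac{\theta^3}{3(1+\theta)},\qquad\frac{\beta^2}{32}\le\frac23 .
$$
Choosing $t=\beta\theta$ and $\theta=\delta/3$, we obtain
$$
\Phi-\Phi_0\le\frac{\theta^2}{1+\theta}\Big[\frac\theta3-\frac\delta2+\frac{2\theta^2}{3(1+\theta)}\Big]=-\frac{\delta^3(7+\delta)}{18(3+\delta)^2}\equiv-\omega(\delta).
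$$
Since $(3+\delta)^4\ge81(1+\delta)$,
$$
\omega''=\frac19\Big[1+\frac{81(\delta-1)}{(3+\delta)^4}\Big]\ge\min\Big\{\frac19,\frac{2\delta}{9(1+\delta)}\Big\}.
$$

Now (10) is the second derivative of $\Phi_0$ in $\delta$. It is at most $\frac12-T-4T^2<\frac19$. Also put $a=T/(1-T)\le1/3$. The condition $T\ge T_{tc}$ reads $\frac12-T\le a$, so (10) is at most
$$
a-\frac a{(1+\delta)(1-a\delta)}<\frac{a(1-a)\delta}{1+\delta}\le\frac{2\delta}{9(1+\delta)} .
$$
Integrating twice gives $\Phi_0(d)-\Phi_0(T)<\omega(\delta)$. Hence $\Phi(d)<\Phi(T)$, which proves (a).

### B. Replica Symmetry Breaking

**Theorem 2.** *In every glassy equilibrium state with $d\ge1/3$, the support of $\zeta$ contains an interval $[0,t_*]$ with $t_*>0$. There is no atom in $[0,t_*)$, and $\chi=1$. Every glassy equilibrium state with $\mu\ge0$ or $T\ge1/3$ has $d>1/3$.*

As in [7,8,10], we exclude gaps in the support by comparing (4) with (5). The difficult gap is the one following an isolated atom at zero, which is what the 1RSB solution has in zero field. It is excluded by the following inequality, proved in Sec. II C.

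**Lemma.** *Let $g$ be smooth, even, convex and nonconstant, with bounded derivatives of all positive orders. Put $B=g'$, and let $\langle\cdot\rangle$ be the normalized average with weight $e^{g(x)}{\cal D}x$. Set*
$$
I=\langle B^2\rangle,\qquad\rho=\langle B'+B^2\rangle .
$$
*If $\rho^2\le I$ and $\sup B^2\le3\rho$, then $\langle B'^2\rangle>I$.*

We first show that there are no gaps near the origin, at any density. By Girsanov's theorem, the law of $X_t$ has density
$$
E\exp\Big[\alpha(t)u(t,x)-\int_{[0,t]}u\big(r,\tfrac rtx+Y_r\big)\,\zeta(dr)\Big]\tag{11}
$$
with respect to the centred gaussian of variance $t$. Here $Y$ is a Brownian bridge on $[0,t]$. The logarithmic derivative of (11) is at most $2$ in modulus.

The function $u_{xxx}$ is odd. Expanding $E(A-D/(2X))^2\ge0$ and integrating by parts gives
$$
EA^2\ge E\Big[D^2\Big(\frac1{2t}-\frac1{|X|}+\frac1{4X^2}\Big)\Big]\ge\Big(\frac1{2t}-1\Big)ED^2 .
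$$
Moreover $ED^2>0$ for $t>0$, because $u_x$ is bounded and nonconstant. By (4), on any gap inside $(0,1/26)$,
$$
\Gamma'''\ge\Big(\frac1{2t}-13\Big)ED^2>0 .
$$
But (5) makes $\Gamma'\le T^2$ at both ends of a gap, with average $T^2$ across it. A strictly convex function cannot do this. So *no gap lies between two support points in $[0,1/26]$.*

Also, $0$ is always in the support. Otherwise $\Gamma''=ED^2>0$ up to the first support point, which again contradicts (5).

Now suppose that $0$ is isolated, with mass $m\in(0,1)$, and let $t_1$ be the next support point. Put $g(x)=m\,u(t_1,\sqrt{t_1}\,x)$. By (11), $X_{t_1}/\sqrt{t_1}$ has law proportional to $e^g{\cal D}x$. On the gap, $E[C+mM^2]$ is constant. Hence
$$
I=m^2t_1\Gamma(t_1),\qquad\langle B'^2\rangle=m^2t_1^2\,\Gamma'(t_1),\qquad\rho=mt_1u_{xx}(0,0).
$$
Since $\Gamma'(0)=u_{xx}(0,0)^2$, conditions (5) at $0$ and $t_1$ give
$$
\rho^2\le I,\qquad\langle B'^2\rangle\le I .
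$$
By (7), $u_{xx}(0,0)=d-\bar q\ge md$. Therefore $\sup B^2\le m^2t_1\le\rho/d$. For $d\ge1/3$ this contradicts the Lemma.

So $0$ is an accumulation point of the support, which then contains an interval $[0,t_*]$. On that interval $\Gamma'=T^2$, and (7) gives $\chi=1$. By (4) and right continuity,
$$
\alpha(t)=\frac{ED_t^2}{2EC_t^3}\qquad(0\le t<t_*).\tag{12}
$$
This function is continuous and vanishes at $t=0$, so there is no atom in $[0,t_*)$.

It remains to bound the density. For $T\ge1/3$, a glassy state has $d>d_P=T$.

For $\mu\ge0$, suppose that $d\le1/3$ and put $y=e^{\beta d}\ge1$. Since $\lambda\ge-\beta d$,
$$
d\ge E\,n(X_{\beta^2d}),\qquad n(x)=\frac{\cosh x}{y+\cosh x}.
$$
The drift of $X$ has the sign of $X$. By the comparison theorem for diffusions, $|X_{\beta^2d}|$ stochastically dominates $\beta\sqrt d\,|z|\ge\sqrt3\,|z|\ln y$, with $z$ standard gaussian.

Split according to whether $\sqrt3|z|$ lies in $[0,1)$, $[1,2)$ or $[2,\infty)$. These events have probabilities at least $0.436$, $0.315$ and $0.248$. On them, $n$ is at least $1/(1+y)$, $1/3$ and $y/(2+y)$ respectively. Thus
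$$
d\ge0.353+\frac{0.376-0.06y}{(1+y)(2+y)}>0.34 ,
$$
a contradiction. This completes the proof of Theorem 2.

Near the transition the whole measure can be described.

**Theorem 3.** *The line (8), for $T_{tc}\le T<1$, has a neighbourhood in the $(T,\mu)$ plane in which every glassy equilibrium state has ${\rm supp}\,\zeta=[0,t_*]$ with $t_*>0$, and $\chi=1$. The measure is given by (12) and a single atom at $t_*$. This includes the glassy states on the first order line for all $T<T_{tc}$ close enough to $T_{tc}$.*

Let $(T,\mu)$ tend to a point of (8). By Theorem 1(a), all equilibrium states tend to the critical paramagnet. Their functions $G$ converge uniformly to a limit which, by (9), is positive on $(0,L]$.

Since $0$ is in the support, $G$ vanishes on the support. So the largest support point $t_*$ tends to zero. Once $t_*<1/26$ there is no gap, so (12) holds and $\chi=1$. The right side of (12) tends to zero with $t_*$, which leaves an atom at $t_*$.

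Finally, take $\mu_-<\mu_c(T_{tc})<\mu_+$. At $T_{tc}$, the maximizers for $\mu_-$ and $\mu_+$ lie strictly below and strictly above $d_P=T$. This persists at nearby temperatures. Hence $\mu_c(T)\to\mu_c(T_{tc})$ as $T\uparrow T_{tc}$, and the first order line enters the neighbourhood.

### C. The Gaussian Inequality

We prove the Lemma by assuming $\langle B'^2\rangle\le I$ and deriving a contradiction. Integration by parts reads $\langle k'\rangle=\langle(x-B)k\rangle$ for a smooth function $k$. It gives $\langle xB\rangle=\rho$ and $\langle x^2\rangle=1+\rho$. Since $B'\ge0$,
$$
\rho^2\le I\le\rho\le1 .
$$

Fix $\kappa\in(0,1/6]$, and put $b=1-\kappa$, $R=B-\kappa x$ and $\xi=\sqrt b\,x$. Write the law of $\xi$ as $\phi(\xi)^2{\cal D}\xi$ with $\phi>0$. Expand the odd function
$$
U=2\phi'=R\phi/\sqrt b=\sum_{k\ \rm odd}U_ke_k ,
$$
and define
$$
p=U_1,\quad w=U_3,\quad j=\sum U_k^2=\frac{\langle R^2\rangle}b,\quad V^2=\frac12\sum_{k\ge5}(k-3)U_k^2,\quad Q=p^2-V^2 .
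$$
We shall find incompatible lower and upper bounds on $Q$.

We have $\int{\cal D}\xi\,U'^2=3j-2Q$. Also $bU'=\phi\,(R'+R^2/2)$. One integration by parts then gives
$$
b^2\!\int{\cal D}\xi\,U'^2=\langle R'^2\rangle+\langle\Lambda\rangle,\qquad\Lambda=\frac b3xR^3-\frac1{12}R^4 .
$$
By assumption, $\langle R'^2\rangle\le(1+2\kappa)I-2\kappa\rho+\kappa^2$. Therefore
$$
2b^2Q\ge3b^2j-(1+2\kappa)I+2\kappa\rho-\kappa^2-\langle\Lambda\rangle .\tag{13}
$$

The Hermite coefficients of $\phi$ are $\phi_0>0$ and $\phi_{k+1}=U_k/(2\sqrt{k+1})$. Normalization gives
$$
1-\phi_0^2\le(j+p^2)/16\le j/8 .\tag{14}
$$
Put $\tau=\langle\xi^2\rangle-1=\rho-\kappa(1+\rho)$. Since $\tau=\int{\cal D}\xi\,(\phi^2)''$,
$$
\eta\equiv\tau-\frac j2=\phi_0p+\sum_{k\ \rm odd}c_kU_kU_{k+2},\qquad c_k=\frac12\sqrt{\frac{k+2}{k+1}}\le c_1=\frac{\sqrt6}4 .\tag{15}
$$
The sum is at most $c_1j$ in modulus. By symmetry, pointwise bounds below need only be checked for $x\ge0$.

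**Case 1: $\rho\le1/5$.** Take $\kappa=\rho/(1+\rho)$. Then $\tau=0$ and $j=(1+\rho)I-\rho^2\in[\rho^3,\rho]$.

Since $4\kappa xR\le B^2\le3\rho$, we have $\Lambda\le R^2/4$. So (13) becomes
$$
2Q\ge\tfrac14(7-13\rho)j-\rho^3\ge0.1\,j+(j-\rho^3).
$$
On the other hand, (14) and (15) give
$$
2Q\le2p^2\le2.6\,j^2\le0.021\,j+0.52\,(j-\rho^3).
$$
These bounds are incompatible.

**Case 2: $\rho\ge1/5$.** Take $\kappa=1/6$. Then $\tau=(5\rho-1)/6\in[0,2/3]$ and $j\le13/15$, so $\phi_0^2>0.89$.

Here $\Lambda=R^3(20B-21R)/12$, which is nonpositive for $R\le0$. For $R>0$ we put $v=R/B$ and use
$$
0.65(1+v)^2-v^3(20-21v)\ge21\big(v^2-\tfrac{10}{21}v-0.12\big)^2+0.928v^2-1.1v+0.3476>0 .
$$
In both cases
$$
\Lambda\le\tfrac{0.65}{12}B^2(B+R)^2\le0.65\,\rho\,(B-x/12)^2 .
$$
Substituting in (13),
$$
Q\ge(0.84-0.468\rho)I+0.07475\rho^2-0.31325\rho+0.03 .
$$
Write $I=\rho^2+\epsilon$ with $0\le\epsilon\le1/4$, and $\rho=0.2+1.2\tau$. With exact decimal coefficients,
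$$
\begin{aligned}
Q&\ge0.000196-0.004212\tau+0.912888\tau^2-0.808704\tau^3+0.372\epsilon,\\
j&=0.008+0.136\tau+1.728\tau^2+1.2\epsilon .
\end{aligned}\tag{16}
$$
Thus $\eta=\eta_0-0.6\epsilon$, where $\eta_0=-0.004+0.932\tau-0.864\tau^2\ge-0.004$. It follows that
$$
\begin{aligned}
Q-\tfrac98\eta^2\ge{}&0.000178+0.004176\tau-0.07209\tau^2+1.003104\tau^3-0.839808\tau^4\\
&+\epsilon\,(0.372+1.35\eta_0-0.405\epsilon).
\end{aligned}
$$
The second line is nonnegative. The first exceeds $\tau(0.004-0.073\tau+0.44\tau^2)$, and this quadratic has negative discriminant. Hence
$$
Q>\tfrac98\eta^2 ,\tag{17}
$$
and in particular $V<|p|$. We now distinguish the signs of $w$ and $p$.

*Suppose $w\ge0$.* For $k\ge5$ we have $c_k<0.55$ and
$$
|U_kU_{k+2}|\le\big[(k-3)U_k^2+(k-1)U_{k+2}^2\big]/\sqrt{32}.
$$
These terms contribute at most $0.4V^2$ to (15). Also $c_3w|U_5|\le c_1w|p|$, because $|U_5|\le V<|p|$. So (15) gives
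$$
\phi_0|p|\le|\eta|+0.4V^2 .
$$
Square this, and note that $0.8|\eta|+0.16V^2<0.68<\phi_0^2$. We get $\phi_0^2Q\le\eta^2$, which contradicts (17).

*Suppose $w<0$.* Convexity of $g$ gives
$$
U'+\phi/5=\phi\,(B'+R^2/2)/b\ge0 .
$$
Integrating against $\xi^2{\cal D}\xi$ yields $\sqrt6\,|w|\le1.1p+0.2$. Since $V^2\ge j-p^2-w^2$,
$$
Q+j\le P(p)\equiv2p^2+\tfrac16(1.1p+0.2)^2 .\tag{18}
$$

If $p\le0$, then $|p|\le2/11$, and (15) with $\tau\ge0$ gives $|p|\le1.2j$. Considering $|p|\le1/30$ and $|p|\ge1/30$ separately,
$$
P(p)\le\max(0.007,\,0.53|p|)<j .
$$
Then $Q<0$, which contradicts (17).

If $p>0$, we have $p\le\sqrt j<0.931$ and $P(p)\le2.202p^2+0.0734p+0.0067$. The first two Hermite coefficients of $\xi\phi$ give
$$
1+\tau\ge(\phi_0+p/2)^2+(c_1p+w/2)^2 .
$$
Since $c_1p+w/2\ge0.387p-0.041$, the last square is at least $0.1497p^2-0.0318p$. By (14) and (18),
$$
1-\phi_0^2\le0.2002p^2+0.0046p+0.00042,\qquad1-\phi_0\le0.515\,(1-\phi_0^2).
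$$
Combining these bounds gives $\tau\ge0.96p+0.1p^2-0.001$. Then (16) yields
$$
Q+j\ge0.0081+0.13\tau+2.1\tau^2\ge0.0079+0.1207p+1.947p^2+0.403p^3 .
$$
Hence
$$
Q+j-P(p)>p\,(0.0473-0.255p+0.403p^2)>0,
$$
since this quadratic also has negative discriminant. This contradicts (18) and proves the Lemma.

## III. Summary and Conclusions

We have shown that the continuous line of the frustrated lattice gas is exact down to the tricritical point $T\simeq0.219J$, $\mu\simeq-0.559J$. At every lower temperature the density jumps at the transition.

For all $\mu\ge0$, and for all $T\ge J/3$, the glass has a continuum of overlaps and susceptibility $1/J$. The dependence of the susceptibility on $\mu$ found there in [3] is thus an effect of the approximations. The first assertion of Theorem 2 is proved at fixed density, so it holds for any biquadratic coupling, including the Ghatak-Sherrington model.

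Near the tricritical point, the glass on the first order line has full replica symmetry breaking. This answers the question of [3] negatively on that part of the line. Together, Theorems 2 and 3 exclude the 1RSB region proposed in [4], in agreement with the numerical solution of [5].

Two parts of that numerical picture remain unproved. First, we do not treat glassy states with $d<1/3$ outside the neighbourhood of Theorem 3, whose size is not explicit. Such states can occur only for $\mu<0$ and $T<J/3$, a region that contains the rest of the first order line. Second, Theorem 2 does not exclude gaps at larger overlaps. It would be interesting to settle the first point by combining a sharper constant in the Lemma with a lower bound on the coexistence density.
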